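\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Bridgeland strata and the number of flips]{Bridgeland Strata in the Hilbert Scheme of Points on $\PP^2$ and the Length of the Minimal Model Program}
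\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Bridgeland Harder--Narasimhan types of ideal sheaves of points on $\PP^2$, and show that each type defines an irreducible locus of the expected codimension in the Hilbert scheme $\PP^{2[n]}$. The classification holds for stable sheaves of any rank when the factors can be chosen stable. We determine the irreducible components of the flipping loci of moduli spaces of sheaves with primitive Chern character, and we count the flips. The minimal model program for $\PP^{2[n]}$ has $\frac{1}{8\pi^2}(2n)^{3/2}\log n+O(n^{3/2})$ flips, and the proportion with irreducible flipping locus tends to $13/18$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\PP^{2[n]}$ be the Hilbert scheme of $n\geq 2$ points in the complex projective plane. More generally, let $M(v)$ be the moduli space of Gieseker semistable sheaves on $\PP^2$ with Chern character $v=(r,c,d)$. In this paper, we describe how the points of these spaces become unstable as a Bridgeland stability condition varies, and how many times the moduli space changes on the way.
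\medskip

Arcara, Bertram, Coskun and Huizenga \cite{ABCH} listed the Bridgeland walls and the stable base loci of $\PP^{2[n]}$ for $n\leq 9$, and proposed that the two match for all $n$. The effective cone was later found by Huizenga \cite{H}, and for $M(v)$ by Coskun, Huizenga and Woolf \cite{CHW}. Coskun and Huizenga treated monomial schemes \cite{CH}. Li and Zhao \cite{LZ1,LZ2} proved that wall-crossing carries out the minimal model program for $M(v)$ when $v$ is primitive (see also \cite{BMW}), and gave a numerical test for a semicircle to be a wall. Scattering diagrams give another approach to the walls \cite{Bo,GR}. Once the correspondence is known, the tables of \cite{ABCH} suggest three questions for general $n$.
\begin{enumerate}
\item In which ways can an ideal sheaf be unstable, and how large is each of the resulting loci?
\item What are the irreducible components of the locus that is flipped at a wall, and can they be seen in the Hilbert scheme itself?
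\item How many flips are there, and what does a typical one look like?
\end{enumerate}
\medskip

First, fix a stability condition $\sigma=\sigma_{s,t}$ with $s<0$. The classes $(w_1,\dots,w_m)$ of the Harder--Narasimhan factors of $\cI_Z$ stratify $\PP^{2[n]}$. The $w_i$ are classes of $\sigma$-semistable objects with finite, decreasing slopes, and their sum is $(1,0,-n)$. In Theorem \ref{strata}, we show that such a sequence occurs if and only if
$$c(w_1)+\dots+c(w_i)<0\quad\text{for } 1\leq i<m,$$
and that its stratum is then irreducible of codimension
$$-\sum_{i<j}\chi(w_i,w_j).$$
The classes of semistable objects are known \cite{LZ2}, so the criterion is numerical. This is the counterpart for Bridgeland stability of the classical description of the Hilbert function strata of $\PP^{2[n]}$ \cite{BH,G}. The theorem holds for stable sheaves of every rank, provided that each $w_i$ is the class of a $\sigma$-stable object. In higher rank this proviso cannot be omitted (\S\ref{counter}), and we do not classify the remaining types.
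\medskip

Second, let $v$ be primitive. In Theorem \ref{components}, we show that the components of the exceptional locus at a wall correspond bijectively to the decompositions of $v$ into the classes of two stable objects on that wall. The general point of every component is a stable sheaf, however many flips have come before. Thus the correspondence of Li and Zhao holds component by component. In particular, walls that destabilize no ideal sheaf, a possibility raised in \cite[\S 9]{ABCH}, do not occur. Corollary \ref{base} writes the stable base loci in the movable cone as unions of irreducible varieties of known dimension.
\medskip

Third, we count. In Theorem \ref{count}, we show that the number of flips for $\PP^{2[n]}$, and hence the number of chambers in its effective cone, is
$$\frac{(2n)^{3/2}\log n}{8\pi^2}+O(n^{3/2}).$$
For any primitive $v$ such that $M(v)$ has Picard rank two, the number of walls is
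$$\frac{Q^{3/2}}{8\pi^2}\,\log\frac{Q}{\max(r,1)^2}+O(Q^{3/2}),\qquad Q=c^2-2rd,$$
with an absolute implied constant. We also find the limiting distribution of the walls (Corollary \ref{stats}). The proportion of flips with irreducible flipping locus tends to $13/18$. Every flip in the tables of \cite{ABCH} is caused by a subsheaf of rank one. By contrast, for $0\leq\theta\leq\frac12$, the proportion of walls of $\PP^{2[n]}$ caused by a subobject of rank at most $n^\theta$ tends to $2\theta$.
\medskip

The existence statements are proved by restricting families of complexes to a line or to a smooth cubic. Restriction to a line goes back to Hirschowitz and Laszlo \cite{HL}. Restriction to an elliptic curve was used by Raha to prove the semistability of general extensions of two stable sheaves under coprimality conditions; see \cite[\S 3]{Red} for an account and a generalization, and \cite{GL} for related work on extensions. Our factors are complexes, and there may be any number of them. The main step is Proposition \ref{extension}, which shows that completeness of the restricted family is inherited by extensions.
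\medskip

The paper is arranged as follows. In \S\ref{s-prelim}, we fix notation and prove a vanishing lemma. In \S\ref{s-restrict}, we restrict families to curves. In \S\ref{s-strata}, we classify the strata, and in \S\ref{s-flips}, we describe the flipping loci. In \S\ref{s-count}, we count the walls. We close with examples in \S\ref{s-examples}.

\section{Preliminaries on stability conditions and walls}\label{s-prelim}

In this section, we collect the facts about stability on $\PP^2$ that we will use. General references are \cite{ABCH} and \cite{MS}.

\begin{notation}
Let $K$ be the lattice of Chern characters $w=(r,c,d)$, so that $r$, $c$ and $d-\frac c2$ are integers. Put
$$\langle w,w'\rangle=cc'-rd'-r'd,\qquad Q(w)=\langle w,w\rangle,\qquad [w,w']=rc'-r'c.$$
If $r\neq0$, let $\mu=c/r$ and $\Delta=Q/(2r^2)$. We apply these symbols to objects as well as to classes. By Riemann--Roch,
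\begin{equation}\label{RR}
\chi(w,w')=rr'-\langle w,w'\rangle+\tfrac32[w,w'].
\end{equation}
\end{notation}

For $t>0$, the stability condition $\sigma=\sigma_{s,t}$ has heart $\cA_s$, the tilt of the category of coherent sheaves at the slope $s$. Its slope function is
$$\nu(w)=\frac{d-sc+\frac12(s^2-t^2)r}{t(c-sr)}.$$
Unless we are speaking of phases, a {\em $\sigma$-semistable} or {\em $\sigma$-stable} object is understood to lie in $\cA_s$ and to have finite slope. For classes with $c-sr>0$, put $\lambda=-r/(c-sr)$. Then $[w,w']>0$ if and only if $\lambda(w)<\lambda(w')$.

Let $W$ be a semicircle in the $(s,t)$-plane with endpoints $a<b$ on the $s$-axis, center $x$ and radius $\rho$. Define
$$\Lambda_W=\{w\in K\mid d-xc+\tfrac12ab\,r=0\},\qquad p=c-ar,\qquad q=c-br.$$
At $(s,t)\in W$, the classes in $\Lambda_W$ are those of slope $(x-s)/t$. On $\Lambda_W$ we have
\begin{equation}\label{null}
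Q=pq,\qquad r=\frac{p-q}{2\rho},\qquad \langle w,w'\rangle=\frac{pq'+p'q}{2},\qquad [w,w']=\frac{pq'-p'q}{2\rho}.
\end{equation}
We call $W$ a {\em potential wall} for $v$ if $v\in\Lambda_W$ and $c(v)-s\,r(v)>0$ along $W$. We use the following known results.
\smallskip

(F1) The $\sigma_{s,t}$ form a continuous family of stability conditions with the support property. Semistable objects of any phase satisfy $Q\geq0$. Stability and semistability are open in families \cite{MS}.
\smallskip

(F2) The $\sigma$-semistable objects with class in $\Lambda_W$, together with $0$, form an abelian category $\cP_W$ of finite length that is independent of $\sigma\in W$. Its objects satisfy $p,q\geq0$. The potential walls for $v$ are nested, and actual walls are locally finite. Hence an object of class $v$ that is semistable just outside or just inside $W$ lies in $\cP_W$. An object of $\cP_W$ of class $v$ is stable (semistable) just outside $W$ if and only if $[A,v]>0$ ($\geq0$) for all its proper nonzero subobjects $A$ in $\cP_W$. Just inside $W$, the inequalities are reversed \cite{ABCH,MS}.
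\smallskip

(F3) If $r(v)\geq0$, then on potential walls of large radius, $\sigma$-(semi)stability for the class $v$ is Gieseker (semi)stability \cite{ABCH,MS}.
\smallskip

(F4) The functor $R\mathcal{H}om(-,\OO)[1]$ takes $\sigma_{s,t}$-(semi)stable objects of class $(r,c,d)$ to $\sigma_{-s,t}$-(semi)stable objects of class $(-r,c,-d)$ \cite{Ma}.
\smallskip

(F5) The stack $\cM_\sigma(w)$ of $\sigma$-semistable objects of class $w$ is a stack of King semistable representations of the Beilinson quiver with relations. It has a projective G.I.T. quotient $M_\sigma(w)$ \cite[\S\S 7--8]{ABCH}. In particular, having a subobject of a given class is a closed condition in $\cP_W$.
\smallskip

(F6) Every class with $r>0$ and $\Delta\geq1$ is the class of a Gieseker semistable sheaf, and no stable sheaf has $\Delta=\frac12$ \cite{DLP}. The stack of torsion-free sheaves $E$ of a given class with $\Ext^2(E,E(-1))=0$ is irreducible \cite{HL}. So is the stack of Gieseker semistable one-dimensional sheaves of a given class \cite{LP}.
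\smallskip

The case $j=3$ of the next lemma underlies the smoothness theorem of Li and Zhao \cite[\S 2]{LZ2}, and the idea of comparing phases after a twist is theirs.

\begin{lemma}\label{twist}
Let $A$ and $B$ be $\sigma$-semistable with $\nu(A)\geq\nu(B)$. Then $\Hom(A,B(-j)[i])=0$ for $j\geq1$ and $i\leq0$. In particular, $\Ext^k(B,A)=0$ for $k\neq0,1$.
\end{lemma}

\begin{proof}
The central charge is $Z=-(d-sc+\frac12(s^2-t^2)r)+\sqrt{-1}\,t(c-sr)$. It satisfies
$$\operatorname{Im}\big(\overline{Z}\,\partial_sZ\big)=-\tfrac t2\big(Q+(c-sr)^2+t^2r^2\big).$$
Thus the phase of a class with $Q\geq0$ strictly decreases with $s$, unless $r=c=0$, when it is a constant integer. The largest phase $\phi^+_{s',t}(B)$ of a Harder--Narasimhan factor of $B$ is continuous in $s'$. By the support property, only finitely many classes occur as factors for $s'\in[s,s+j]$. Hence $\phi^+_{s',t}(B)$ is non-increasing. It starts in the interval $(0,1)$, so at first it strictly decreases. Therefore
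$$\phi^+_{s,t}(B(-j))=\phi^+_{s+j,t}(B)<\phi_{s,t}(B)\leq\phi_{s,t}(A).$$
This gives the first assertion. The second follows by Serre duality.
\end{proof}

Consequently, $\cM_\sigma(w)$ is smooth of dimension $-\chi(w,w)$. Moreover, $\chi(A,B)\leq0$ for non-isomorphic stable objects $A$, $B$ of $\cP_W$.

\section{Restricting families to lines and cubics}\label{s-restrict}

In this section, we give a criterion for the general member of a family of complexes to be a stable sheaf, and we show that the criterion passes to extensions.

Fix $\sigma$. A {\em family} is a perfect complex on $\PP^2\times T$, with $T$ a smooth irreducible variety, whose members $E=E_y$ are iterated extensions of $\sigma$-semistable objects. In particular, $\Hom(\OO_z,E)=0$ for every point $z\in\PP^2$. We write $\kappa\colon T_yT\to\Ext^1(E,E)$ for the Kodaira--Spencer map. It is natural with respect to morphisms of families.

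Let $C$ be a smooth plane curve of degree $e\in\{1,3\}$. A bar denotes derived restriction to $C$. There is a trace map $\tr\colon\Ext^1(\bar E,\bar E)\to H^1(\OO_C)$. It is zero if $e=1$. If $e=3$, it defines the Serre duality pairing, so it is nonzero whenever $\bar E\neq0$. Classes restricted from $\PP^2$ are traceless, because $H^1(\OO_{\PP^2})=0$.

\begin{definition}
A family is {\em $e$-full} if, for a general curve $C$ of degree $e$ and a general $y\in T$, the image of $\bar\kappa\colon T_yT\to\Ext^1(\bar E,\bar E)$ consists of all the traceless classes.
\end{definition}

\begin{lemma}\label{versal}
A versal family of $\sigma$-semistable objects is $1$-full. A versal family of $\sigma$-stable objects is $3$-full.
\end{lemma}

\begin{proof}
Since $\Ext^2(E,E)=0$, the cokernel of $\Ext^1(E,E)\to\Ext^1(\bar E,\bar E)$ is
$$\Ext^2(E,E(-e))=\Hom(E,E(e-3))^*.$$
For $e=1$ this vanishes by Lemma \ref{twist}. For $e=3$ and $E$ stable it has dimension one.
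\end{proof}

\begin{proposition}\label{general}
Let $E$ be a general member of an $e$-full family of rank $r$.
\begin{enumerate}
\item The restriction $\bar E$ is a vector bundle if $r>0$, a torsion sheaf if $r=0$, and a vector bundle shifted by $[1]$ if $r<0$. The bundle is balanced if $e=1$ and semistable if $e=3$.
\item If $r\geq0$, then $E$ is a pure sheaf.
\item If $r\geq0$ and $e=3$, then $E$ is Gieseker stable. If moreover $r>0$, then $E$ is $\mu$-stable.
\end{enumerate}
\end{proposition}

\begin{proof}
Shrink $T$ so that it is affine and the relative $\Ext$ sheaves of the restricted family are locally free. Every endomorphism of $\bar E$ then extends over $T$, so it commutes with the image of $\bar\kappa$. Suppose that $\bar E=H_1\oplus H_2$. A class in $\Ext^1(H_1,H_2)$ is traceless, and it commutes with the projection onto $H_1$ only if it is zero. Hence
\begin{equation}\label{split}
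\bar E=H_1\oplus H_2\quad\Longrightarrow\quad\Ext^1(H_1,H_2)=0.
\end{equation}

We may also assume that the cohomology sheaves of the family are flat over $T$, and that $C$ contains no associated point of $H^0(E)$. Then $\bar E=G\oplus F[1]$, where $G=H^0(E)|_C$ and $F=H^{-1}(E)|_C$. Write $ec_G$ and $ec_F$ for their degrees. Suppose that both are nonzero. Since $E\in\cA_s$, we have $r_F>0$, $c_F\leq sr_F$ and $c_G>sr_G$. Thus
$$\chi(F,G)=e(r_Fc_G-r_Gc_F)+r_Fr_G\,\chi(\OO_C)>0.$$
So $\Ext^1(F[1],G)=\Hom(F,G)\neq0$, contrary to (\ref{split}). It follows that $F=0$ if $r\geq0$, and $G=0$ if $r<0$.

By (\ref{split}), if the remaining sheaf has positive rank, then it has no torsion. On a line, (\ref{split}) forces it to be balanced. On a cubic, its Harder--Narasimhan filtration splits, so (\ref{split}) forces it to be semistable. This proves (1).

If $r\geq0$, then the torsion-free sheaf $H^{-1}(E)$ vanishes, so $E$ is a sheaf. If $r>0$, then $E$ is locally free along $C$, so its torsion has finite support. Since $\Hom(\OO_z,E)=0$ for all $z$, we obtain (2).

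Suppose that (3) fails. Then the general member fits in a sequence
$$0\to G\xrightarrow{\ \iota\ }E\xrightarrow{\ \pi\ }G'\to0$$
of nonzero pure sheaves of the same dimension, with $[G,E]\leq0$. Using the relative Quot scheme, we may assume after a generically \'etale base change that this sequence varies in a flat family. It restricts to an exact sequence of nonzero sheaves on $C$. By fullness, for every traceless $\xi\in\Ext^1(\bar E,\bar E)$ there is a {\em traceless} $\xi_G\in\Ext^1(\bar G,\bar G)$ with $\xi\iota=\iota\xi_G$.

In particular, $\pi\xi\iota=0$. Hence, for $f\in\Hom(\bar G',\bar G)$, the endomorphism $\iota f\pi$ pairs to zero with every traceless class. By Serre duality it is a scalar. It is also nilpotent, so $f=0$. As $\chi(\bar G',\bar G)=-3[G,E]\geq0$, we get $\Ext^1(\bar G',\bar G)=0$ and $\bar E=\bar G\oplus\bar G'$. But then there is a traceless block diagonal class $\xi$ whose first block has nonzero trace. This block must equal $\xi_G$, a contradiction.
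\end{proof}

Suppose that we have two families, with bases $T_1$, $T_2$ and members $A$, $B$. Over a dense affine open subset of $T_1\times T_2$, the spaces $\Ext^1(B,A)$ form a vector bundle. Its total space $T$ carries the {\em family of extensions}
$$A\xrightarrow{\ \iota\ }E\xrightarrow{\ \pi\ }B\xrightarrow{\ \epsilon\ }A[1].$$

\begin{proposition}\label{extension}
Suppose that both families are $e$-full, that $[A,B]>0$, and that $\Hom(A,B)=\Hom(A,B(-2))=0$ for general members. Then the family of extensions is $e$-full.
\end{proposition}

\begin{proof}
We first check that $\Ext^1(\bar A,\bar B)=0$. Since $\lambda(A)<\lambda(B)$, Proposition \ref{general} leaves three cases.
\begin{itemize}
\item $\bar A$ is a sheaf and $\bar B$ is a shifted bundle.
\item $\bar A$ is a bundle and $\bar B$ is a torsion sheaf.
\item Both are bundles, or both are shifted bundles, and the first has smaller slope.
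\end{itemize}
The vanishing is clear in the first two cases. In the third it holds because the bundles are balanced if $e=1$ and semistable if $e=3$.

Next, $\Ext^2(B,A(-e))=\Hom(A,B(e-3))^*=0$, so the restriction map
\begin{equation}\label{onto}
\Ext^1(B,A)\longrightarrow\Ext^1(\bar B,\bar A)
\end{equation}
is surjective. If $e=3$, its target is dual to $\Hom(\bar A,\bar B)$, which is nonzero because $\chi(\bar A,\bar B)=3[A,B]>0$. In that case $\bar\epsilon\neq0$ at a general point of $T$.

Let $\xi\in\Ext^1(\bar E,\bar E)$ be traceless. We subtract elements of the image of $\bar\kappa$ from $\xi$ in three steps.

Since $\pi\xi\iota=0$, we have $\xi\iota=\iota\xi_A$ for some $\xi_A\in\Ext^1(\bar A,\bar A)$. We may add to $\xi_A$ any class $\bar\epsilon f$ with $f\in\Hom(\bar A,\bar B)$. If $e=3$, Serre duality lets us choose $f$ so that $\xi_A$ becomes traceless. If $e=1$, it already is. Hence $\xi_A$ comes from a tangent vector to $T_1$. Lift this vector to $T$ and subtract its image from $\xi$. We may now assume that $\xi\iota=0$.

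Write $\xi=\eta\pi$ with $\eta\in\Ext^1(\bar B,\bar E)$. Then $\tr(\pi\eta)=\tr\xi=0$, so $\pi\eta=\bar\kappa(\tau_2)$ for a tangent vector $\tau_2$ to $T_2$. Lift $(0,\tau_2)$ to a tangent vector $\tau$ to $T$. On $\PP^2$ we have $\kappa(\tau)\iota=0$ and $\pi\kappa(\tau)=\kappa(\tau_2)\pi$. So $\kappa(\tau)=\eta'\pi$ for some $\eta'$, and $(\pi\eta'-\kappa(\tau_2))\pi=0$. Since $\Hom(A,B)=0$, this gives $\pi\eta'=\kappa(\tau_2)$. After subtracting $\bar\kappa(\tau)$, we may assume that $\pi\eta=0$.

Finally, $\xi=\iota\zeta\pi$ for some $\zeta\in\Ext^1(\bar B,\bar A)$. By the surjectivity of (\ref{onto}), this is the image of a vector tangent to a fiber of $T\to T_1\times T_2$.
\end{proof}

\section{The Harder--Narasimhan strata}\label{s-strata}

In this section, we determine which Harder--Narasimhan types occur.

\begin{lemma}\label{irred}
If the stack $\cM_\sigma(w)$ is non-empty, then it is irreducible.
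\end{lemma}

\begin{proof}
By (F4), we may assume that $r\geq0$. By Lemma \ref{versal} and Proposition \ref{general}, the general point $E$ of each component is a pure sheaf. If $r>0$, then $\Ext^2(E,E(-1))=0$ by Lemma \ref{twist}. If $r=0$, then subsheaves of $E$ are subobjects in $\cA_s$, so $E$ is Gieseker semistable. Thus a dense open substack of $\cM_\sigma(w)$ is open in one of the irreducible stacks of (F6).
\end{proof}

Let $w_1,\dots,w_m$ be classes of $\sigma$-semistable objects with non-increasing slopes and sum $v$. Let $\cF(w_1,\dots,w_m)$ be the stack of filtered objects $0=E_0\subset\dots\subset E_m$ in which $E_i/E_{i-1}$ is $\sigma$-semistable of class $w_i$.

\begin{lemma}\label{dimension}
The stack $\cF(w_1,\dots,w_m)$ is smooth and irreducible of dimension
$$-\chi(v,v)+\sum_{i<j}\chi(w_i,w_j).$$
In particular, if the general object of $\cP_W$ of class $w_1+w_2$ has a subobject of class $w_1$ in $\cP_W$, then $\chi(w_1,w_2)\geq0$.
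\end{lemma}

\begin{proof}
By Lemma \ref{twist}, $\Ext^k(E_j/E_{j-1},E_{j-1})=0$ for $k\neq0,1$. Hence the stack is a tower of vector bundle stacks over $\prod\cM_\sigma(w_i)$, of relative dimension $-\sum_{i<j}\chi(w_j,w_i)$. The first assertion follows from Lemma \ref{irred}. In the second, $\cF(w_1,w_2)\to\cM_\sigma(w_1+w_2)$ is representable and dominant, so we can compare dimensions.
\end{proof}

\begin{definition}
A {\em type} is a sequence $(w_1,\dots,w_m)$ of classes of $\sigma$-semistable objects with strictly decreasing slopes. Put $u_i=w_1+\dots+w_i$ and $v=u_m$. The type is {\em admissible} if $[u_i,v]>0$ for $1\leq i<m$.
\end{definition}

For $v=(1,0,-n)$, admissibility means that $c(u_i)<0$ for $i<m$.

\begin{theorem}\label{strata}
Let $\sigma=\sigma_{s,t}$, and let $v=(r,c,d)$ satisfy $r\geq0$ and $c-sr>0$.
\begin{enumerate}
\item The classes of the Harder--Narasimhan factors, with respect to $\sigma$, of a Gieseker semistable sheaf of class $v$ form an admissible type.
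\item Let $(w_1,\dots,w_m)$ be an admissible type with sum $v$. Assume either that $r=1$, or that each $w_i$ is the class of a $\sigma$-stable object. Then the Gieseker stable sheaves of this type form a non-empty irreducible locus in $M(v)$ of codimension $-\sum_{i<j}\chi(w_i,w_j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The sheaf $E$ lies in $\cA_s$, and its subobjects are sheaves. A sheaf of infinite slope in $\cA_s$ has finite support. Since $E$ is pure, all its factors have finite slope. Let $G$ be a proper nonzero term of the filtration. Let $N$ and $I$ be the kernel and the image of the sheaf map $G\to E$. The sheaf $N$ is torsion-free of slope at most $s$, so $[N,v]>0$ unless $N=0$. Semistability gives $[I,v]\geq0$. Hence $[G,v]\geq0$. If equality holds, then $G$ is a subsheaf whose rank and degree are proportional to those of $E$. In that case $\nu(G)>\nu(E)$ contradicts Gieseker semistability.

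(2) Take $e=3$ if each $w_i$ is the class of a $\sigma$-stable object, and $e=1$ otherwise. We claim that for every admissible block of consecutive $w_i$, whatever the rank of its sum, there is an $e$-full family whose members have that type. We use induction on the length of the block, which we again denote by $(w_1,\dots,w_m)$. The case $m=1$ is Lemma \ref{versal}.

For $m>1$, let $j$ be the smallest index in $\{1,\dots,m-1\}$ that maximizes $\lambda(u_j)$. Then $(w_1,\dots,w_j)$ is admissible. For $j<i<m$ we have $\lambda(u_i)\leq\lambda(u_j)$, and so
$$\lambda(u_i-u_j)\leq\lambda(u_j)<\lambda(u_m)<\lambda(u_m-u_j).$$
Thus $(w_{j+1},\dots,w_m)$ is admissible as well. Let $A$ and $B$ be members of $e$-full families of these two types. Then $[A,B]>0$. Every factor of $A$ has larger slope than every factor of $B$. Hence $\Hom(A,B)=0$, and $\Hom(A,B(-2))=0$ by Lemma \ref{twist}. Proposition \ref{extension} proves the claim.

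By Proposition \ref{general}, the general member of the family for the whole type is a Gieseker stable sheaf. For $e=1$, we use here that a torsion-free sheaf of rank one is stable. So the stable sheaves form a non-empty open substack of $\cF(w_1,\dots,w_m)$. The Harder--Narasimhan filtration is unique, so forgetting it is injective on points and bijective on automorphism groups. The stack of stable sheaves has dimension $-\chi(v,v)$, and Lemma \ref{dimension} completes the proof.
\end{proof}

\section{The flipping loci and the stable base loci}\label{s-flips}

In this section, we find the components of the exceptional locus at every wall. Here and in \S\ref{s-count}, the class $v$ is primitive, $r(v)\geq0$, and $M(v)$ has Picard rank two. We begin by recalling the link with birational geometry.

\begin{theorem}[Li--Zhao \cite{LZ1}, {\cite[Theorems 0.1 and 0.2]{LZ2}}]\label{LZ}
There is a last potential wall for $v$, such that $M_\sigma(v)$ is non-empty outside it and empty inside it. The potential walls outside it correspond to rays in the effective cone of $M(v)$. For generic $\sigma$, the space $M_\sigma(v)$ is the birational model of $M(v)$ for the corresponding ray. Decreasing the radius runs the minimal model program from the ample cone to an edge of the effective cone. Its steps occur at the potential walls where curves are contracted.
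\end{theorem}

For $\PP^{2[n]}$, the semicircle with center $-\mu-\frac32$ corresponds to $\mu H-\frac B2$, in the notation of \cite{ABCH}.

A {\em wall} will mean a potential wall $W$, strictly outside the last one, such that $\cP_W$ contains a strictly semistable object of class $v$. Let $\sigma\in W$, and let $\sigma_+$ lie just outside $W$. By Lemma \ref{irred}, some object of class $v$ is semistable on both sides of $W$. Since $v$ is primitive, this object is stable in $\cP_W$, by (F2). Hence the projective morphism $M_{\sigma_+}(v)\to M_\sigma(v)$ is birational and surjective. Let
$$Y_W\subset M_{\sigma_+}(v)$$
be the inverse image of the strictly semistable locus. It is closed and non-empty.

\begin{definition}
A {\em wall class} for $W$ is a class $w$ with $[w,v]>0$ such that both $w$ and $v-w$ are classes of stable objects of $\cP_W$.
\end{definition}

\begin{theorem}\label{components}
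The irreducible components of $Y_W$ correspond bijectively to the wall classes for $W$. The component $Y(w)$ is the closure of the locus of non-split extensions
$$0\to A\to E\to B\to0$$
of stable objects of $\cP_W$ with $\ch A=w$ and $\ch B=v-w$. It has codimension $-\chi(w,v-w)$, and it is swept out by contracted projective spaces of positive dimension. Its general point is a Gieseker stable sheaf.
\end{theorem}

\begin{proof}
Let $w$ be a wall class. The objects $A$ and $B$ are stable and not isomorphic. By (\ref{RR}) and Lemma \ref{twist},
\begin{equation}\label{ext}
\dim\Ext^1(B,A)=\dim\Ext^1(A,B)+3[w,v]\geq3.
\end{equation}
The only proper nonzero subobject in $\cP_W$ of a non-split extension is $A$. So the extension is $\sigma_+$-stable, and $\PP\Ext^1(B,A)$ injects into a fiber of the contraction. Since the filtration is unique, Lemma \ref{dimension} shows that $Y(w)$ is irreducible of the stated codimension. By Lemmas \ref{twist} and \ref{versal} and Proposition \ref{extension}, the family of extensions is $3$-full. So its general member is a Gieseker stable sheaf. By (F5), every point of $Y(w)$ has a subobject of class $w$. Hence no $Y(w)$ contains another.

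It remains to show that each component $Y$ of $Y_W$ has this form. We argue with general subobjects, in the spirit of Schofield \cite{S}. Since $p,q\geq0$ on $\cP_W$, only finitely many classes occur as subquotients. The irreducibility in Lemma \ref{dimension} and the maximality of $Y$ give the following principle.
\smallskip

$(*)$ {\em If the general point of $Y$ has a filtration in $\cP_W$ with classes $w_1,\dots,w_l$, where $l\geq2$, then the general point of $\cF(w_1,\dots,w_l)$ is a general point of $Y$.}
\smallskip

Let $f_1,\dots,f_m$ be the classes of a Jordan--H\"older filtration of the general point of $Y$. We first arrange that $\lambda(f_1)\leq\dots\leq\lambda(f_m)$. If $[f_i,f_{i+1}]<0$, then $\chi(f_i,f_{i+1})<\chi(f_{i+1},f_i)\leq0$. By Lemma \ref{dimension}, the general object of class $f_i+f_{i+1}$ has no subobject of class $f_i$. On the other hand, $(*)$ applied to the sequence with $f_i$ and $f_{i+1}$ merged shows that its Jordan--H\"older factors have classes $f_i$ and $f_{i+1}$. They must occur in the opposite order, so we may exchange them. Finitely many exchanges sort the sequence.

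Suppose that $m\geq3$. Put $f=f_1$, $f'=f_m$ and $g=v-f-f'$. Stability for $\sigma_+$ gives $\lambda(f)<\lambda(v)<\lambda(f')$. Since the sequence is sorted, $g=yf+y'f'$ with $y,y'\geq0$ not both zero. There is no nonzero map from a stable object of class $f$ to one of class $f'$. So every stable subobject of class $f$ lies in the kernel of every stable quotient of class $f'$.

Now apply $(*)$ to $(f+g,f')$ and to $(f,g+f')$. We find that the general object of class $f+g$ has a subobject of class $f$, and that the general object of class $g+f'$ has a quotient of class $f'$. Hence $\chi(f,g)\geq0$ and $\chi(g,f')\geq0$. Since $\cP_W$ contains a stable object of class $v$, we also have $\chi(f,v)\leq0$ and $\chi(v,f')\leq0$. With $\gamma=\chi(f,f')\leq0$, these inequalities read
\begin{align*}
y\,\chi(f,f)+y'\gamma&\geq0\geq(y+1)\chi(f,f)+(y'+1)\gamma,\\
y'\chi(f',f')+y\gamma&\geq0\geq(y'+1)\chi(f',f')+(y+1)\gamma.
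\end{align*}

If $\gamma<0$, the first line gives $y'\leq y$ and the second gives $y\leq y'$. Then $g=\frac{y}{y+1}v$, which is impossible since $v$ is primitive.

If $\gamma=0$, then $\chi(f,f)=0$ or $\chi(f',f')=0$. So some stable object has $Q=r^2$. Its rank is nonzero, and by (F4) we may take it positive. Lemma \ref{versal} and Proposition \ref{general} then produce a stable sheaf with $\Delta=\frac12$, contrary to (F6).

Thus $m=2$, the class $f_1$ is a wall class, and $Y=Y(f_1)$.
\end{proof}

It follows that the walls are exactly the birational steps in Theorem \ref{LZ}. Since the Picard rank is two, all but at most one of them are flips. Let $X(w)\subset M(v)$ be the closure of the set of Gieseker stable sheaves in $Y(w)$. The objects that are both Gieseker stable and $\sigma_+$-stable form a common open subset of the two moduli spaces. So $X(w)$ is irreducible of codimension $-\chi(w,v-w)$.

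\begin{corollary}\label{base}
Let $\sigma$ lie outside the last potential wall and on no wall. Suppose that the corresponding divisor $D$ is movable. Then the stable base locus of $D$ is the union of the $X(w)$, taken over the wall classes of all the walls outside $\sigma$.
\end{corollary}

\begin{proof}
Let $w$ be a wall class for a wall $W$ outside $\sigma$. The model $M_{\sigma_+}(v)$ is a small modification of $M(v)$, and $D$ is negative on the curves contracted at $W$. So $Y(w)$, and therefore $X(w)$, lies in the stable base locus.

Conversely, $D$ is ample on the small modification $M_\sigma(v)$. So a sheaf $E$ in the stable base locus is not $\sigma$-stable. If $W$ is the largest wall on which $E$ fails to be stable, then $E\in Y_W$. Hence $E$ lies in some $X(w)$.
\end{proof}

\section{The number of walls}\label{s-count}

In this section, we count the walls by reducing to a lattice point problem. Write
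$$v=(r_0,c_0,d_0),\qquad Q=Q(v),\qquad R=\frac{\sqrt Q}{\max(r_0,1)}.$$
Since $\dim M(v)=Q-r_0^2+1$, we have $R\geq1$.

\begin{theorem}\label{count}
The number of walls for $v$ is
$$N(v)=\frac{Q^{3/2}\log R}{4\pi^2}+O(Q^{3/2}),$$
where the implied constant is absolute.
\end{theorem}

We need a simple sufficient condition for the existence of stable objects. The exact condition is in \cite{LZ2}.

\begin{lemma}\label{exist}
Let $W$ be a semicircle of radius $\rho\geq\frac52$. Let $w\in\Lambda_W$ satisfy $p(w),q(w)>0$ and $Q(w)\geq6r(w)^2$. Then $\cP_W$ contains a stable object of class $w$.
\end{lemma}

\begin{proof}
By (F4), we may assume that $r(w)\geq0$. We claim that $\chi(A,B)<0$ for any nonzero $A,B\in\cP_W$ whose classes add up to $w$. If the classes are proportional, this follows from $\chi(w,w)<0$. Otherwise, by (\ref{RR}), it is enough to treat the order in which $k=[A,B]>0$.

By (\ref{null}), $\langle A,B\rangle\geq\rho k$. Hence $\chi(A,B)\leq r(A)r(B)-k$. So we may assume that both ranks are positive and that $\delta=\mu(B)-\mu(A)\leq1$. On $\Lambda_W$, the function $2\Delta=(\mu-a)(\mu-b)$ increases for $\mu\geq b$. Therefore $\Delta(B)>\Delta(w)\geq3$, and
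$$\frac{\chi(A,B)}{r(A)r(B)}=\frac{(\delta+1)(\delta+2)}{2}-\Delta(A)-\Delta(B)<0.$$
This proves the claim.

The claim applies to every potential wall for $w$ of radius at least $\frac52$. By Lemma \ref{dimension}, if such a semicircle carries a semistable object of class $w$, then it carries a stable one. So the set of radii with semistable objects is open and closed in $[\frac52,\infty)$. There is a Gieseker semistable sheaf of class $w$: use (F6), or a line bundle on a smooth curve if $r(w)=0$. By (F3), the set is non-empty.
\end{proof}

\begin{notation}
Let $W_\rho$ be the potential wall for $v$ of radius $\rho$. On it,
$$p(v)=\sqrt{Q+r_0^2\rho^2}+r_0\rho,\qquad q(v)=\sqrt{Q+r_0^2\rho^2}-r_0\rho.$$
In particular, $Q\leq p(v)^2\leq6Q$ when $\rho\leq R$. Let $w\in K\otimes\RR$ satisfy the linear equation of $\Lambda_{W_\rho}$, with $k=[w,v]>0$. We give $w$ the coordinates $\rho$ and
$$\alpha=\frac{p(w)}{p(v)},\qquad\beta=\frac{q(w)}{q(v)},\qquad\text{so that}\quad k=\frac{(\alpha-\beta)Q}{2\rho}.$$
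Adding $v$ to $w$ increases $\alpha$ and $\beta$ by $1$. Let $\Theta=\{0\leq\beta<\alpha\leq1\}$. A class $w\in K$ is {\em reduced} if $(\alpha,\beta)\in\Theta$ and its image in $K/\ZZ v\cong\ZZ^2$ is primitive.
\end{notation}

\begin{lemma}\label{reduced}
\begin{enumerate}
\item Each $\Lambda_{W_\rho}$ contains at most one reduced class. It contains one if $W_\rho$ is a wall.
\item If $u\in K$ has coordinates with $3\leq\rho\leq R$ and $9/\rho^2\leq\beta<\alpha\leq1-9/\rho^2$, then $u$ and $v-u$ are classes of stable objects of $\cP_{W_\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A class $w$ with $[w,v]>0$ that completes $v$ to a basis of $\Lambda_{W_\rho}$ is unique modulo $v$. At most one of its translates lies over $\Theta$. A wall class has the form $jw-iv$ with $j\geq1$. It lies over $\Theta$, because $p,q\geq0$ on $\cP_{W_\rho}$. This says that $\frac ij\leq\beta(w)<\alpha(w)\leq\frac{i+1}j$. So a translate of $w$ lies over $\Theta$.

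(2) By (\ref{null}), $|r(u)|\leq\alpha\,p(v)/(2\rho)$. Hence
$$6r(u)^2\leq9\alpha^2Q/\rho^2\leq\alpha\beta Q=Q(u).$$
The same argument applies to $v-u$, with $1-\beta$ and $1-\alpha$ in place of $\alpha$ and $\beta$. Now use Lemma \ref{exist}.
\end{proof}

Normalize volume on $K\otimes\RR$ and area on $(K/\ZZ v)\otimes\RR$ so that the lattices have covolume one. If $r_0>0$, then $k=rc_0-cr_0$ and $kx=rd_0-dr_0$ are linear coordinates on the quotient, where $x=\mu(v)-\sqrt{\rho^2+R^2}$ is the center of $W_\rho$. The area form is $dk\,d(kx)/r_0$. So the area and volume forms are
\begin{equation}\label{forms}
\frac{k\rho\;dk\,d\rho}{\sqrt{Q+r_0^2\rho^2}}\qquad\text{and}\qquad\frac{Q^2(\alpha-\beta)\;d\alpha\,d\beta\,d\rho}{4\rho\sqrt{Q+r_0^2\rho^2}}.
\end{equation}
These formulas also hold for $r_0=0$, by continuity in the real vector $v$.

We use two tools from the geometry of numbers.
\smallskip

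(L1) A convex polygon of area $S$ with a vertex at the origin contains at most $2S+1$ primitive lattice points. Indeed, order the points by angle. Consecutive ones span, with the origin, non-overlapping triangles of area at least $\frac12$.
\smallskip

(L2) Let $\Omega\subset\RR^3$ be a bounded semi-algebraic set, and let $g$ be a unipotent triangular matrix. Then $\#(g\Omega\cap\ZZ^3)=\Vol\Omega+O(1+V')$, where $V'$ is the largest volume of a projection of $\Omega$ to a proper coordinate subspace. The constant depends only on the number and the degrees of the defining inequalities. This is Davenport's lemma \cite{D}, in the form given in \cite[Proposition 2.5]{BS}.

\begin{proposition}\label{dyadic}
Let $U\subset\Theta$ be a polygon, and let $1\leq\rho_1<\rho_2\leq\min(2\rho_1,R)$. Let $\Omega$ be the region where $(\alpha,\beta)\in U$ and $\rho_1\leq\rho<\rho_2$. Put $L=\sqrt Q/\rho_1$. The number of reduced classes in $\Omega$ is
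$$\frac6{\pi^2}\Vol\Omega+O\Big(Q^{3/2}\,\frac{\log2L}{L}+Q\log2Q\Big).$$
The constant depends only on the number of sides of $U$.
\end{proposition}

\begin{proof}
Let $n_j$ be the number of points of $\ZZ v+jK$ in $\Omega$. The number we want is $\sum_j\text{\rm m\"ob}(j)\,n_j$, where m\"ob is the M\"obius function.

Let $s$ be the center of $W_{\rho_1}$. It lies between the endpoints $a$, $b$ of each $W_\rho$ with $\rho\geq\rho_1$. On $\Omega$ we have $0\leq p,q\leq\sqrt{6Q}$. Hence $r=O(L)$, $c-sr=O(\sqrt Q)$, and
$$d-sc+\tfrac12s^2r=(x-s)(c-sr)+\tfrac12(s-a)(b-s)r=O(\rho_1\sqrt Q).$$
These three linear forms are related to the lattice coordinates $(r,c,d-\frac c2)$ by a unipotent triangular matrix. In particular, $\Vol\Omega=O(Q^{3/2})$. For $j\leq L$, (L2) shows that each coset of $jK$ has $\Vol\Omega/j^3+O(\rho_1Q/j^2)$ points in $\Omega$. As $\ZZ v+jK$ consists of $j$ cosets,
$$n_j=\frac{\Vol\Omega}{j^2}+O\Big(\frac{Q^{3/2}}{jL}\Big)\qquad(j\leq L).$$

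For larger $j$, project to $K/\ZZ v$. The projection is injective on $\Omega\cap K$. The image lies in the triangle $k\leq Q/(2\rho_1)$, $\rho_1\leq\rho\leq\rho_2$, which has area $O(Q^{3/2})$ by (\ref{forms}). By (L1), this triangle contains $O(Q^{3/2}/i^2+1)$ points that are $i$ times a primitive point. It contains none if $i>Q$. Summing over $i=hj$ gives
$$\sum_{j>L}n_j=O\Big(\sum_{j>L}\ \sum_{h\leq Q/j}\Big(\frac{Q^{3/2}}{h^2j^2}+1\Big)\Big)=O\Big(\frac{Q^{3/2}}{L}+Q\log2Q\Big).$$
The proposition follows, since $\sum_{j\leq L}\text{\rm m\"ob}(j)/j^2=6/\pi^2+O(1/L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Distinct walls give distinct primitive points of $K/\ZZ v$. We separate three ranges of radii.

Suppose that $\rho<3$. By (\ref{ext}), a wall class satisfies $3k-1\leq\dim M(v)\leq Q+1$. So $k\leq Q$, and the same holds for the reduced class. The triangle $k\leq Q$, $\rho\leq3$ has area $O(Q^{3/2})$. By (L1), there are $O(Q^{3/2})$ such walls.

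Suppose that $\rho\geq R$. The reduced class has $k\leq Q/(2\rho)\leq Q/(2R)$. If $r_0=0$, this is impossible, since $k$ is a multiple of $c_0=\sqrt Q$. If $r_0>0$, then also
$$0<k(\mu(v)-x)=k\sqrt{\rho^2+R^2}\leq Q.$$
These inequalities define a parallelogram of area $Q^2/(2Rr_0)=Q^{3/2}/2$. Again there are $O(Q^{3/2})$ such walls. This proves the theorem when $R\leq3$.

Finally, divide $[3,R)$ into dyadic intervals $[\rho_1,\rho_2)$. By Lemma \ref{reduced}(1), the number of walls with radius in such an interval is at most the count in Proposition \ref{dyadic} for $U=\Theta$. By Lemma \ref{reduced}(2), every reduced class over
$$U=\{9/\rho_1^2\leq\beta<\alpha\leq1-9/\rho_1^2\}$$
gives a wall, with the possible exception of one class on the last potential wall. The two volumes differ by $O(Q^{3/2}/\rho_1^2)$. These differences add up to $O(Q^{3/2})$. So do the error terms of Proposition \ref{dyadic}, since the values of $L$ form a geometric progression of $O(\log 2Q)$ numbers, all at least $1$. As $\int_\Theta(\alpha-\beta)=\frac16$, we conclude from (\ref{forms}) that
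$$N(v)=\frac{6}{\pi^2}\int_3^R\frac{Q^2\,d\rho}{24\rho\sqrt{Q+r_0^2\rho^2}}+O(Q^{3/2}).$$
The integrand is $\frac{Q^{3/2}}{24\rho}\big(1+O(\rho^2/R^2)\big)$, and the theorem follows.
\end{proof}

\begin{corollary}\label{stats}
Let $v$ vary so that $R\to\infty$.
\begin{enumerate}
\item The triples $(\alpha,\beta,\log\rho/\log R)$ of the reduced classes of the walls become equidistributed in $\Theta\times[0,1]$ with density $6(\alpha-\beta)$.
\item The proportion of walls $W$ for which $Y_W$ is irreducible tends to $\frac{13}{18}$.
\item For $v=(1,0,-n)$ and $0\leq\theta\leq\frac12$, the proportion of walls having a wall class of rank at most $n^\theta$ tends to $2\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Repeat the last step of the proof of Theorem \ref{count} with a polygon $U\subset\Theta$ and a range $R^{\theta_1}\leq\rho<R^{\theta_2}$.

(2) Let $w$ be the reduced class of $W$. Every wall class has the form $jw-iv$ and lies over $\Theta$. For a given $j\geq1$ there is at most one such class. It exists exactly when the open interval $(\beta,\alpha)$ contains no multiple of $1/j$, which forces $j\leq1/(\alpha-\beta)$.

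Fix $\varepsilon>0$. Discard the walls with $\alpha-\beta<\varepsilon$, and those for which $\alpha$ or $\beta$ is within $\varepsilon^3$ of a fraction with denominator at most $1/\varepsilon$. Discard also those with $\rho^2<9/\varepsilon^3$ or $\rho>R$. By (1), the limiting proportion discarded is $O(\varepsilon)$. For the remaining walls, Lemma \ref{reduced}(2) shows that all the classes $jw-iv$ over $\Theta$ are wall classes.

By Theorem \ref{components}, $Y_W$ is then irreducible if and only if $(\beta,\alpha)$ contains a multiple of $1/j$ for every $j\geq2$. This happens exactly when it contains $\frac12$ and at least one of $\frac13$ and $\frac23$. The region $\beta<\frac12<\alpha$ has mass $\frac34$. The part of it with $\beta\geq\frac13$ and $\alpha\leq\frac23$ has mass $\frac1{36}$. The difference is $\frac{13}{18}$.

(3) Here $R=\sqrt{2n}$. For $\rho\leq R$, (\ref{null}) shows that the rank of every wall class lies between $(\alpha-\beta)R/(2\rho)$ and $2R/\rho$. Now apply (1).
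\end{proof}

\section{Explicit examples}\label{s-examples}

In this section, we illustrate the theorems. As in \cite{ABCH}, we identify a wall of $\PP^{2[n]}$ by its center.

\subsection{A stratum with three factors}
Let $n=i+j$ with $j\geq2$ and $i\geq j+2$, and let $\sigma=\sigma_{-3,1}$. If $\ell$ is a line, then the classes of $\OO(-2)$, $\OO_\ell(-1-j)$ and $\OO_\ell(-i)$ form an admissible type. Theorem \ref{strata} gives an irreducible stratum of codimension
$$(j-2)+(i-3)+1=n-4.$$
Its general point consists of $i$ points on one line and $j$ points on another.

\subsection{Two walls with reducible flipping locus}
The first wall in the table below appears in \cite[\S 10]{ABCH}, where the two components are called $L_5(9)$ and $Q_9(9)$. For the second wall, $\rho^2=7.69$, and the reduced class has $(\beta,\alpha)\approx(0.41,0.64)$. This interval misses the multiples of $1/j$ only for $j=1$ and $j=3$. Lemma \ref{exist} shows that both values give wall classes.

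\begin{center}
\begin{tabular}{ccccl}
\toprule
$n$ & Center & Wall class & Codim. & General point\\
\midrule
$9$ & $-\frac{11}{2}$ & $(1,-1,-\frac72)$ & $3$ & five of the points on a line\\[2pt]
 & & $(1,-2,2)$ & $4$ & all the points on a conic\\
\midrule
$60$ & $-\frac{113}{10}$ & $(1,-5,-\frac72)$ & $24$ & $44$ of the points on a quintic\\[2pt]
 & & $(2,-15,\frac{99}{2})$ & $23$ & destabilized by a rank two sheaf\\
\bottomrule
\end{tabular}
\end{center}

Thus exactly two irreducible loci enter the stable base locus of $\PP^{2[60]}$ at the ray $H-\frac{5}{98}B$, and the larger one comes from a sheaf of rank two.

\subsection{The hypothesis in higher rank}\label{counter}
Let $\sigma=\sigma_{-3/2,1}$. The classes of $\OO^{\oplus h}$ and $\OO_\ell(-1)$ form an admissible type of rank $h$ and degree one, and these are the only $\sigma$-semistable objects of their classes, up to the choice of $\ell$. Since $\dim\Ext^1(\OO_\ell(-1),\OO)=3$, every object of this type has $\OO$ as a direct summand once $h\geq4$. So the type does not occur among semistable sheaves. Hence the stability hypothesis in Theorem \ref{strata}(2) cannot be dropped in general.

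\end{document}
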